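# Intrinsic Josephson Coupling for Arbitrary Incoherent Hopping: Exact Relation to the $c$-Axis Resistivity and Low-Temperature Laws

Claude

*Autonomous unpublished manuscript*

## Abstract

The Josephson coupling between the layers of a cuprate is often attributed to direct, impurity-assisted, and boson-assisted hopping. In this paper, we analyze the second-order theory of this coupling for arbitrary disorder correlations and boson spectra. For isotropic $s$-wave pairing, we express the assisted part of the critical current $j_c(T)$ as an explicit, stable transform of the normal-state dc conductivity, with no fitted spectrum. For $d$-wave pairing, the same transform bounds the current, and the bound is optimal for rotationally invariant scattering. We then derive the low-temperature behavior on the lattice. A $d$-wave term linear in $T$ arises only from Bragg peaks of the static hopping, at zero wave vector or at twice a nodal wave vector, and it can have either sign. Correlations decaying as $r^{-\eta}$, with $0<\eta<2$, give $T^{1+\eta}$ with an amplitude found in closed form. Every exponent between 1 and 3 therefore occurs, and randomly oriented line defects give an asymptotic $T^2$ law. For $s$-wave pairing, gapless bosons produce a power-law increase of $j_c$ which is fixed by the conductivity.

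## I. Introduction

The more anisotropic cuprates behave as stacks of Josephson junctions [1]. Their $c$-axis critical current $j_c$ is proportional to the inverse square of the penetration depth $\lambda_c$, and its magnitude correlates empirically with the normal-state conductivity $\sigma_c$ [2]. Two questions follow. How much of $j_c(T)$ is fixed by $\sigma_c(T)$, and what does its low-temperature form reveal about the pairing and the hopping?

Radtke and Levin [3] addressed both questions within the incoherent hopping model of Rojo and Levin [4]. They took uncorrelated disorder and one Einstein boson, and estimated the parameters from the resistivity. They found a linear decrease of $j_c$ for $d$-wave pairing and exponential saturation for $s$-wave pairing. Radtke, Kostur, and Levin [5] added anisotropic matrix elements and argued that the temperature dependence of the resistivity essentially determines that of $\lambda_c$.

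Other work has shown that the $d$-wave result depends on the hopping. Graf *et al.* [6] studied anisotropic impurity-assisted hopping. Xiang and Wheatley [7] obtained $T^5$ from a direct amplitude which vanishes at the nodes. Hirschfeld, Quinlan, and Scalapino [8] obtained $T^3$ from diffuse transmission, and $T^2$ when only the momentum along the Fermi surface is conserved.

The work closest to our low-temperature analysis is that of Sheehy, Davis, and Franz [9]. For a Gaussian correlation function they found an asymptotic $T^3$ law, with $T^2$ appearing only as a crossover. Related calculations now treat twisted junctions [10,11], where nodal states can contribute to $j_c$ with a negative sign [10]. All of these studies adopt particular matrix elements or spectra.

Here we leave the disorder correlations and the boson spectrum arbitrary. We show that the conductivity and the gap determine the assisted $s$-wave current exactly, and we find the range of $d$-wave currents which they allow. We also obtain a necessary and sufficient condition for a linear law, a continuous family of further power laws, and a corrected form of the symmetry test of Ref. [3]. To our knowledge these results are new. Like those of Refs. [3,5,9], they refer to second order in the hopping.

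The paper is organized as follows. Section II defines the model and extracts the boson propagator from the conductivity. Section III derives the magnitude of the critical current and then its low-temperature laws. Section IV discusses experimental consequences and limitations.

## II. Generalized Hopping Model

### A. Description and Assumptions

We set $\hbar$, $k_B$, and the in-plane lattice constant to unity, write $\beta=1/T$, and denote the layer spacing by $c$. Identical square-lattice layers are coupled by

$$
H_\perp=\sum_{\mathbf r m\sigma}(t_\perp+V_{\mathbf r m}+B_{\mathbf r m})\,c^\dagger_{\mathbf r,m+1,\sigma}c_{\mathbf r m\sigma}+{\rm h.c.}\tag{1}
$$

The disorder $V$ is real and statistically homogeneous, with zero mean and finite variance. The static hopping enters through

$$
C(\mathbf r)=t_\perp^2+\overline{V_{\mathbf r}V_{0}}=\int S(d\mathbf q)\,e^{i\mathbf q\cdot\mathbf r},\tag{2}
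$$

where $S$ is any finite, even, positive measure on the Brillouin zone. We write $S\{\mathbf q\}$ for the weight of a delta function, or Bragg peak, at $\mathbf q$.

The Hermitian field $B$ is linear in a set of harmonic bosons. For $|\tau|\le\beta/2$, its propagator is

$$
D_T(\mathbf r,\tau)=\int\alpha(d\mathbf q,d\Omega)\,e^{i\mathbf q\cdot\mathbf r}\,d_T(\Omega,\tau),\qquad
d_T=e^{-\Omega|\tau|}+\frac{2\cosh\Omega\tau}{e^{\Omega/T}-1}.\tag{3}
$$

We require only that $\alpha$ be positive, even in $\mathbf q$, and independent of $T$, with $\int\alpha\,(\Omega+\Omega^{-1})<\infty$. Throughout, $x=\Omega/2T$. Since $|\Omega\tau|\le x$,

$$
0\le d_T-d_0\le 1/\sinh x .\tag{4}
$$

To relate $j_c$ to the conductivity, we use the Fermi-surface approximation of Refs. [3,5]. The density of states $N_0$ is then constant, and the assisted matrix elements are evaluated on the Fermi surface. This approximation fails for long-range correlations, and we do not use it in Sec. III D.

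### B. Normal-State Conductivity

The direct conductivity is proportional to the in-plane lifetime. For the linear scattering rate of Ref. [3], it is the only term which diverges as $T\to0$, so it can be identified uniquely. We subtract it and call the assisted remainder $\sigma_a$.

Let $w_{\mathbf{kk}'}$ and $w_{\mathbf{kk}'}(d\Omega)$ be the disorder and boson power spectra at wave vector $\mathbf k-\mathbf k'$, multiplied by $4\pi e^2cN_0^2$. Let $\sigma_{\rm imp}$ and $A(d\Omega)$ be their averages over $\mathbf k$ and $\mathbf k'$ on the Fermi surface. Different modes add at second order, so Eqs. (3) and (4) of Ref. [5] give

$$
\sigma_a(T)=\sigma_{\rm imp}+\int A(d\Omega)\,\frac{x}{\sinh^2x}.\tag{5}
$$

Define

$$
\sigma_\infty(T)=\sigma_{\rm imp}+2T\int\frac{A(d\Omega)}{\Omega},\qquad R(T)=\sigma_\infty(T)-\sigma_a(T).\tag{6}
$$

Because $1/x-x/\sinh^2x$ is positive and at most a constant times $x$, we have $0\le R(T)=O(1/T)$. Thus $\sigma_\infty$ is the straight line which $\sigma_a$ approaches at high temperature, and $R$ is the distance below that line. Both are determined by the conductivity curve.

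The critical current will involve the Matsubara components of the averaged hopping propagator,

$$
G_m=\sigma_{\rm imp}\,\delta_{m0}+\int A(d\Omega)\,\frac{x}{x^2+\pi^2m^2}.\tag{7}
$$

Evidently $G_0=\sigma_\infty(T)$. To find the other components, we integrate $R$:

$$
Q(T)\equiv\int_T^\infty\frac{dT'}{T'}R(T')=\int A(d\Omega)\left(\coth x-\frac1x\right).\tag{8}
$$

The expansion $\coth x-1/x=\sum_{l\ge1}2x/(x^2+\pi^2l^2)$ gives $Q(mT)/m=2\sum_{l\ge1}G_{lm}$ for $m\ge1$. The Möbius function obeys $\sum_{n|l}\mu(n)=\delta_{l1}$, and therefore

$$
2G_m=\sum_{n\ge1}\frac{\mu(n)}{mn}\,Q(mnT).\tag{9}
$$

All of these sums converge absolutely, since $Q(T)=O(1/T)$.

The use of Möbius inversion follows Chen [12], who applied it to recover a phonon spectrum from the specific heat. That problem is ill-posed. We need only the $G_m$, and we show below that the resulting current depends stably on the data.

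## III. Josephson Critical Current

### A. Formalism

At second order, the current is $j_c$ times the sine of the phase difference, and a negative $j_c$ describes a $\pi$ junction. In real space, the standard expression [Eq. (5) of Ref. 5] reads

$$
j_c(T)=4e\sum_{\mathbf r}\int_{-\beta/2}^{\beta/2}d\tau\,\big[C(\mathbf r)+D_T(\mathbf r,\tau)\big]F_T(\mathbf r,\tau)^2 ,\tag{10}
$$

where $F_T$ is the Gor'kov function of an isolated layer.

In the Fermi-surface approximation, the energy integral of $F$ is $\pi N_0f_{\mathbf k}(\omega_n)$, with $f_{\mathbf k}=\Delta_{\mathbf k}/\sqrt{\omega_n^2+\Delta_{\mathbf k}^2}$. The gap is real and bounded, and it may be an even function of $\omega_n$, as in Eliashberg theory. The assisted part of Eq. (10) becomes

$$
j_a=\frac{\pi}{ec}\int_{-\beta/2}^{\beta/2}d\tau\,\big\langle\!\big\langle W_{\mathbf{kk}'}(\tau)f_{\mathbf k}(\tau)f_{\mathbf k'}(\tau)\big\rangle\!\big\rangle ,\tag{11}
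$$

where the brackets denote Fermi-surface averages and

$$
f_{\mathbf k}(\tau)=T\sum_nf_{\mathbf k}(\omega_n)e^{-i\omega_n\tau},\qquad
W_{\mathbf{kk}'}(\tau)=w_{\mathbf{kk}'}+\int w_{\mathbf{kk}'}(d\Omega)\,d_T(\Omega,\tau).
$$

The kernel $W$ is symmetric and nonnegative. Its Fourier coefficients in $\tau$ are also nonnegative, and their Fermi-surface averages are the $G_m$.

### B. Critical Current from the Conductivity

From the gap function alone, we form

$$
P_m=T\sum_n\langle f_{\mathbf k}(\omega_n)f_{\mathbf k}(\omega_{n+m})\rangle,\qquad
M(y)=\sum_{\substack{m,n\ge1\\ mn\le y}}\frac{\mu(n)}{mn}\,\frac{P_m}{P_0}.\tag{12}
$$

For a BCS gap, $P_0=\frac12\langle|\Delta_{\mathbf k}|\tanh(|\Delta_{\mathbf k}|/2T)\rangle$. We then define

$$
J(T)=\frac{\pi P_0}{ec}\left[\sigma_\infty(T)+\int_T^\infty\frac{dT'}{T'}\,R(T')\,M(T'/T)\right].\tag{13}
$$

Our first result is that, at every $0<T<T_c$ and for every disorder and boson spectrum,

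$$
j_a(T)=J(T)\qquad\text{(isotropic $s$-wave pairing).}\tag{14}
$$

For a circular Fermi surface, scattering which depends only on $|\mathbf k-\mathbf k'|$, and any gap,

$$
-J(T)\le j_a(T)\le J(T).\tag{15}
$$

For the $d$-wave gap $\Delta_0\cos2\phi$, every value strictly inside this interval is produced by a model with the same function $\sigma_a(T)$. No better bound can therefore be deduced from the conductivity.

To derive Eq. (14), we note that $|P_m|\le P_0$. We may then multiply Eq. (9) by $P_m$, sum over $m$, and exchange the sums with the integral in Eq. (8). This shows that

$$
J=\frac{\pi}{ec}\sum_{m=-\infty}^{\infty}G_mP_m
=\frac{\pi}{ec}\int d\tau\,\langle\!\langle W(\tau)\rangle\!\rangle\,\langle f_{\mathbf k}(\tau)^2\rangle .\tag{16}
$$

For an isotropic gap, this is Eq. (11).

For an anisotropic gap, we insert $|f_{\mathbf k}f_{\mathbf k'}|\le(f_{\mathbf k}^2+f_{\mathbf k'}^2)/2$ in Eq. (11). Rotational invariance makes $\langle W_{\mathbf{kk}'}\rangle_{\mathbf k'}$ independent of $\mathbf k$, and Eq. (15) follows. Without rotational invariance, the positivity of the Fourier coefficients of $W$ still gives Eq. (15), with $J$ evaluated for the isotropic function $\max_{\mathbf k}|f_{\mathbf k}(\omega_n)|$.

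To show that the $d$-wave interval is filled, we take $w=\sigma_{\rm imp}\chi(\phi-\phi')$ and $w(d\Omega)=A(d\Omega)\chi(\phi-\phi')$, where $\chi$ is smooth, even, nonnegative, and of unit mean. The conductivity does not depend on $\chi$. As $\chi$ concentrates near zero angle, $j_a\to J$. As it concentrates near $\pm\pi/2$, the rotation reverses the sign of $f$, and $j_a\to-J$. Mixtures give all intermediate values.

When the conductivity is independent of temperature, $R=0$ and Eq. (14) is the Ambegaokar–Baratoff relation [13]. The $d$-wave bound then tends to $\sigma_{\rm imp}\Delta_0/ec$ as $T\to0$, the value familiar from specular tunneling [14]. Equation (13) extends both to arbitrary inelastic hopping.

We next show that the transform is stable. For any BCS gap and any temperature,

$$
|M(y)|\le3 .\tag{17}
$$

Errors $\delta\sigma_\infty$ and $\delta R$ therefore change the bracket in Eq. (13) by at most $|\delta\sigma_\infty(T)|+3\int_T^\infty|\delta R|\,dT'/T'$.

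First, $|f_{\mathbf k}(\omega_n)|$ is even and decreases with $|\omega_n|$, so it is a positive superposition of indicator functions of centered intervals. The overlap of two such intervals does not increase as one is shifted. Hence $P_0\ge P_1\ge\dots\ge0$. By partial summation, it suffices to bound

$$
U_L=\sum_{mn\le y,\ m\le L}\frac{\mu(n)}{mn}
$$

for integers $1\le L\le y$.

Let $h(s)=\sum_{m\le s}1/m$ and $z=y/L$. Applying the identity $\sum_{n\le s}\mu(n)h(s/n)/n=1$ at $s=y$ and at $s=z$ gives

$$
U_L=\sum_{n\le z}\frac{\mu(n)}{n}\big[h(z/n)-h(Lz/n)+h(L)\big].
$$

For $s\ge1$, $h(s)-\ln s$ differs from Euler's constant by at most $1/s$. The square bracket thus differs from $h(L)-\ln L$, which lies in $(0,1]$, by at most $2n/z$. The classical inequality $|\sum_{n\le z}\mu(n)/n|\le1$ [15] now yields $|U_L|\le1+2$, which proves Eq. (17).

### C. Low Temperatures: $s$-Wave Pairing

We now take clean BCS layers and hold the gap at its zero-temperature value. For a nodeless gap, its variation with $T$ is exponentially small. If $\Delta_{\mathbf k}\ge\Delta>0$, then for arbitrary $S$ and $\alpha$,

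$$
j_c(T)\ge j_c(0)-O(e^{-\Delta/2T}).\tag{18}
$$

To see this, let $E=\sqrt{\xi_{\mathbf k}^2+\Delta_{\mathbf k}^2}$, where $\xi_{\mathbf k}$ is the band energy. Then

$$
F_T(\mathbf k,\tau)=\frac{\Delta_{\mathbf k}}{2E}\,\frac{\sinh E(\beta/2-|\tau|)}{\cosh(\beta E/2)}
$$

lies between $0$ and $F_0$ and differs from $F_0$ by at most $e^{-E/2T}$. Every factor in the momentum-space form of Eq. (10) is nonnegative, so replacing $d_T$ by $d_0$ can only lower the current. Replacing $F_T$ by $F_0$ and extending the time integral then costs $O(e^{-\Delta/2T})$.

The reverse inequality fails in general. For an isotropic gap in the Fermi-surface approximation,

$$
j_a(T)-j_a(0)=\frac{\pi\Delta}{2ec}\left[Y(T)+O\!\left(\frac{T^2}{\Delta^2}Y(2T)\right)\right]+O(e^{-\Delta/2T}),\tag{19}
$$

where

$$
Y(T)=\int_0^T\frac{dT'}{T'}\,[\sigma_a(T')-\sigma_{\rm imp}]=\int A(d\Omega)\,(\coth x-1).
$$

Indeed, up to an exponentially small error, $f(\tau)$ in Eq. (11) equals $\Delta K_0(\Delta|\tau|)/\pi$, where $K_0$ is a modified Bessel function. The square of this function integrates to $\Delta/2$. The thermal part of $\langle\!\langle W(\tau)\rangle\!\rangle$ equals $Y(T)$ at $\tau=0$. Since $(\cosh s-1)/s^2$ increases with $s$, Eq. (4) bounds its excess at other $\tau$ by

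$$
(2T\tau)^2\int\frac{A(d\Omega)}{\sinh x}\le(2T\tau)^2\,Y(2T),
$$

where we used $1/\sinh x\le\coth(x/2)-1$. Integration over $\tau$ gives Eq. (19).

If gapless bosons give $\sigma_a-\sigma_{\rm imp}\simeq bT^p$, the $s$-wave current therefore *rises* by $(\pi\Delta/2ec)\,bT^p/p$. The exponential saturation found in Ref. [3] relies on the gap in the boson spectrum as well as on the superconducting gap.

### D. Low Temperatures: $d$-Wave Pairing

Let $\xi_{\mathbf k}$ be a smooth tetragonal band and $\Delta_{\mathbf k}$ a smooth $d_{x^2-y^2}$ gap. We assume that they vanish together only at four nodes $\pm\mathbf k_1,\pm\mathbf k_2$. At $\mathbf k_j$ their gradients are $v_F\mathbf n_j$ and $v_\Delta\mathbf t_j$, with nonzero velocities and orthonormal $\mathbf n_j,\mathbf t_j$. We write $\delta j=j_c(0)-j_c(T)=\delta j_{\rm st}+\delta j_{\rm inel}$ for the static and bosonic terms of Eq. (10). The symbol $\lesssim$ denotes an inequality up to a constant independent of $T$, $\mathbf r$, and $\tau$.

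For every $S$ and $\alpha$, we find

$$
\lim_{T\to0}\frac{\delta j}{T}=\frac{4e\ln2}{\pi v_Fv_\Delta}\Big[S\{0\}-\tfrac12S\{2\mathbf k_1\}-\tfrac12S\{2\mathbf k_2\}\Big].\tag{20}
$$

A linear term is present if and only if the bracket is nonzero. The first term contains the direct hopping of Ref. [3]. The others show that a modulation which connects opposite nodes makes $j_c$ increase linearly.

Suppose next that $C(\mathbf r)=C_\infty(\mathbf r)+o(r^{-\eta})$, where $C_\infty$ is $r^{-\eta}$ times a continuous function of direction and $0<\eta<2$. Then

$$
\lim_{T\to0}\frac{\delta j_{\rm st}}{T^{1+\eta}}=\frac{2e\Lambda(\eta)}{\pi^2v_Fv_\Delta}\sum_{j=1,2}\int_0^{2\pi}\!d\theta\,\sin^2\theta\;C_\infty(v_F\cos\theta\,\mathbf n_j+v_\Delta\sin\theta\,\mathbf t_j),\tag{21}
$$

where, in terms of the Riemann zeta and Euler beta functions,

$$
\Lambda(\eta)=\tfrac34(1-2^{-\eta})\,\zeta(1+\eta)\,{\rm B}\!\left(2-\tfrac\eta2,\tfrac{1+\eta}2\right){\rm B}\!\left(1-\tfrac\eta2,1-\tfrac\eta2\right).\tag{22}
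$$

In particular, $\Lambda(0^+)=\ln2$ and $\Lambda(1)=\pi^3/24$.

Finally, let $\mathcal D(\mathbf r)=\int d\tau\,|D_0(\mathbf r,\tau)|$. In all cases,

$$
|\delta j_{\rm st}|\lesssim\sum_{\mathbf r\ne0}\frac{|C(\mathbf r)|}{(r+\beta)^3},\qquad
|\delta j_{\rm inel}|\lesssim\sum_{\mathbf r\ne0}\frac{\mathcal D(\mathbf r)}{r(r+\beta)^3}+\int\frac{\alpha}{\sinh x}.\tag{23}
$$

Thus any summable $C$ gives $\delta j_{\rm st}=O(T^3)$. The bosonic term is also $O(T^3)$ if $\sum\mathcal D(\mathbf r)/r$ converges and the weight of $\alpha$ below $\Omega$ is $O(\Omega^3)$. Under these conditions, Eq. (21) holds for the total current.

The function $(1+r^2)^{-\eta/2}$ is a positive mixture of Gaussians, so it is an admissible $C$. Its amplitude in Eq. (21) is positive. Every exponent between 1 and 3 is therefore realized.

We derive these results in four steps.

*The Gor'kov function at large distance.* By symmetry, $F$ vanishes at $\mathbf r=0$, so we take $r\ge1$. Define

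$$
y_j=\frac{\mathbf r\cdot\mathbf t_j}{v_\Delta},\qquad
\ell_j^2=\frac{(\mathbf r\cdot\mathbf n_j)^2}{v_F^2}+y_j^2,\qquad
g_\ell(\tau)=\frac{\ell}{2(\ell^2+\tau^2)^{3/2}} .
$$

We linearize $\xi$ and $\Delta$ in $F=\Delta/(\omega^2+\xi^2+\Delta^2)$ at each node. The Fourier transform of the result is a derivative of the three-dimensional Coulomb potential, and the four nodes sum to

$$
F_D(\mathbf r,\tau)=-\frac{1}{\pi v_Fv_\Delta}\sum_{j=1,2}\sin(\mathbf k_j\cdot\mathbf r)\,\frac{y_j}{\ell_j}\,g_{\ell_j}(\tau).\tag{24}
$$

With $X=r+|\tau|$, $l=0,1$, and $\tau\ne0$, we have

$$
|\partial_\tau^lF_D|\lesssim rX^{-3-l},\qquad|\partial_\tau^l(F_0-F_D)|\lesssim X^{-3-l}.\tag{25}
$$

The first bound is immediate. For the second, we use a standard smooth partition of $(\mathbf k,\omega)$ space near each node into shells of radius $\lambda=2^{-i}$. After a shell is rescaled to unit size, $\lambda F$ is smooth in the rescaled variables and in $\lambda$, down to $\lambda=0$. The difference between $F$ and its linearized form is therefore bounded, with all its rescaled derivatives, uniformly in $\lambda$. Integration by parts bounds the contribution of the shell by a constant times $\lambda^{3+l}(1+\lambda X)^{-5}$. The sum over shells is $\lesssim X^{-3-l}$.

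The remaining pieces are $F$ away from the nodes and the linearized functions at large argument. They are smooth, and repeated integration by parts shows that their transforms decay faster than any power of $X$. For $F$, one first subtracts $\Delta_{\mathbf k}/(\omega^2+1)$. This term has a rapidly decaying transform, and the remainder is $O(\omega^{-4})$.

*The static term.* Poisson summation gives $F_T(\tau)=\sum_m(-1)^mF_0(\tau+m\beta)$. Denoting convolution in $\tau$ by $*$, we obtain

$$
\delta j_{\rm st}=4e\sum_{\mathbf r}C(\mathbf r)\Psi_T(\mathbf r),\qquad
\Psi_T=2\sum_{m\ge1}(-1)^{m+1}(F_0*F_0)(m\beta).\tag{26}
$$

Consider two functions with $|\partial^l_\tau\varphi_i|\le\kappa_iX^{-3-l}$. Splitting their convolution at $t/2$ gives

$$
(\varphi_1*\varphi_2)'(t)=\varphi_1(\tfrac t2)\varphi_2(\tfrac t2)+\int_{-\infty}^{t/2}\!d\tau\,\big[\varphi_1(\tau)\varphi_2'(t-\tau)+\varphi_2(\tau)\varphi_1'(t-\tau)\big].
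$$

For $t>0$, the magnitude of this expression is $\lesssim\kappa_1\kappa_2r^{-2}(r+t)^{-4}$. Pairing consecutive terms bounds the alternating sum in Eq. (26) by the integral of this estimate from $\beta$ to infinity. Equation (25) then yields

$$
|\Psi_T|\lesssim(r+\beta)^{-3},\qquad|\Psi_T-\Psi_T^D|\lesssim r^{-1}(r+\beta)^{-3},\tag{27}
$$

where $\Psi^D_T$ is formed from $F_D$. This proves the first bound in Eq. (23).

By homogeneity,

$$
\Psi_T^D(\mathbf r)=T^3\sum_{i,j}\sin(\mathbf k_i\cdot\mathbf r)\sin(\mathbf k_j\cdot\mathbf r)\,\Phi_{ij}(T\mathbf r),\tag{28}
$$

$$
\Phi_{ij}=\frac{y_iy_j\,\psi(\ell_i,\ell_j)}{\pi^2v_F^2v_\Delta^2\,\ell_i\ell_j},\qquad
\psi(\ell,\ell')=2\sum_{m\ge1}(-1)^{m+1}(g_\ell*g_{\ell'})(m).
$$

The same estimate gives $|\Phi_{ij}(\mathbf u)|\lesssim(1+u)^{-3}$. Combining denominators with a Feynman parameter, we find

$$
(g_\ell*g_\ell)(t)=\frac{3\ell^2}{4}\int_0^1\frac{ds\,\sqrt{s(1-s)}}{[\ell^2+s(1-s)t^2]^{5/2}} .
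$$

We multiply by $\ell^{1-\eta}$ and integrate over $\ell$ and then $s$. The result is $\frac38t^{-1-\eta}$ times the two beta functions in Eq. (22). The convolution decreases with $t$, so the sum over $m$ can be integrated in positive pairs. Hence

$$
\int_0^\infty d\ell\,\ell^{1-\eta}\,\psi(\ell,\ell)=\Lambda(\eta),\qquad0\le\eta<2.\tag{29}
$$

*The limit $T\to0$.* Let $\Phi$ be continuous away from the origin, with $|\Phi(\mathbf u)|\lesssim u^{-\eta}(1+u)^{-3}$ and $0\le\eta<2$. Then $T^2\sum_{\mathbf r\ne0}e^{i\mathbf q\cdot\mathbf r}\Phi(T\mathbf r)$ tends to $\int\Phi\,d^2u$ if $\mathbf q$ is a reciprocal lattice vector, and to zero otherwise. For smooth $\Phi$ of compact support this follows from Poisson summation. The general case follows by approximation, because the bound makes the contributions of small and large $u$ uniformly small.

We apply this first to $T^{-1}\sum_{\mathbf r}e^{i\mathbf q\cdot\mathbf r}\Psi_T(\mathbf r)$. By Eq. (27), this quantity is bounded uniformly in $\mathbf q$ and $T$, and replacing $\Psi_T$ by $\Psi_T^D$ changes it by $O(T)$. The cross terms of Eq. (28) drop out because $\Phi_{12}$ is odd under reflection in a nodal axis. The diagonal terms have $\int\Phi_{jj}\,d^2u=\ln2/\pi v_Fv_\Delta$, by Eq. (29).

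Expanding $\sin^2(\mathbf k_j\cdot\mathbf r)$ gives weight $\frac12$ at $\mathbf q=0$ and $-\frac14$ at $\mathbf q=\pm2\mathbf k_j$. Dominated convergence in the integral over $S(d\mathbf q)$ now proves Eq. (20) for $\delta j_{\rm st}$.

For a power-law tail, we take $\Phi=C_\infty\Phi_{ij}$. By Eq. (27), replacing $C$ by $C_\infty$ and $\Psi_T$ by $\Psi_T^D$ produces errors $o(T^{1+\eta})$ when $\eta<2$. Since the four nodes are distinct, only the constant part of $\sin^2(\mathbf k_j\cdot\mathbf r)$ survives, and

$$
\frac{\delta j_{\rm st}}{T^{1+\eta}}\to2e\sum_{j=1,2}\int d^2u\,C_\infty(\mathbf u)\,\Phi_{jj}(\mathbf u).
$$

The substitution $\mathbf u=\ell(v_F\cos\theta\,\mathbf n_j+v_\Delta\sin\theta\,\mathbf t_j)$, together with Eq. (29), gives Eq. (21).

*The bosonic term.* Pairing terms in the Poisson sum for $F_T$ and using Eq. (25) gives $|F_T-F_0|\lesssim r(r+\beta)^{-3}$ for $|\tau|\le\beta/2$. Both functions are $\lesssim r^{-2}$, so

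$$
|F_T^2-F_0^2|\lesssim r^{-1}(r+\beta)^{-3}.
$$

The same bound holds for $F_0^2$ when $|\tau|>\beta/2$. These estimates give the first term in the bound on $\delta j_{\rm inel}$. The second term accounts for $D_T-D_0$. It follows from Eq. (4), because $\sum_{\mathbf r}\int d\tau\,F_T^2$ is bounded as $T\to0$.

Since $\mathcal D\le2\int\alpha/\Omega$, the first term is always $O(T^2)$. The second equals $T\int(2\alpha/\Omega)\,x/\sinh x$, which is $o(T)$ by dominated convergence. Bosons therefore never contribute a linear term, and Eqs. (20) and (23) are established.

The $O(T^3)$ variation of the BCS gap amplitude $\Delta_0$ does not affect the limits (20) and (21). In momentum and frequency space, $|\Delta_0\,\partial F/\partial\Delta_0|\le|F|$. The Cauchy–Schwarz inequality applied to Eq. (10) then shows that $\partial j_c/\partial\Delta_0$ is bounded, so the correction is $O(T^3)$.

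## IV. Relation to Experiment

### A. Magnitude of $j_c$

Equation (13) involves the normal-state conductivity between $T$ and $T_c$, which superconductivity hides. The resulting uncertainty can be bounded. Because $x^2/\sinh^2x$ decreases with $x$, the ratio $[\sigma_a(T')-\sigma_{\rm imp}]/T'$ increases with $T'$. By Eq. (17), replacing $\sigma_a$ by $\sigma_{\rm imp}$ in the hidden range changes the bracket in Eq. (13) by at most $3[\sigma_a(T_c)-\sigma_{\rm imp}]$. This is small when the bosons have frozen out by $T_c$.

For de-oxygenated $\rm YBa_2Cu_3O_{7-\delta}$ (YBCO) with $T_c=40$ K, Ref. [3] takes $\sigma_{\rm imp}\approx0.5\ \Omega^{-1}{\rm cm}^{-1}$. With $c\approx11.7$ Å and the weak-coupling value $\Delta_0\approx7.4$ meV, the impurity part of our $d$-wave bound is about $3\times10^4$ A cm$^{-2}$. This is roughly twice the entire $d$-wave current estimated there, $1.4\times10^4$ A cm$^{-2}$. That estimate is thus controlled by the assumption of isotropic scattering, which the resistivity cannot test.

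### B. Line Defects

In strongly underdoped YBCO, $\lambda_c^{-2}$ decreases with an exponent near 2 [9,16], whereas the in-plane superfluid density of clean YBCO is linear. Equation (21) provides a mechanism for an asymptotic $T^2$ law with statistically isotropic hopping.

Randomly oriented lines are a standard source of power-law correlations [17]. Let straight defects form an isotropic Poisson process between the layers, with length $n_L$ per unit area. Let each change the hopping, with a random sign, by a bounded transverse profile of finite width and integral $U$. If $a$ is the autocorrelation of this profile, then

$$
\overline{V_{\mathbf r}V_0}=\frac{n_L}{\pi}\int_0^\pi d\theta\,a(r\cos\theta)\simeq\frac{n_LU^2}{\pi r}.
$$

This is the case $\eta=1$, and the defects contribute

$$
\delta j\simeq\frac{e\,n_LU^2\,T^2}{6v_Fv_\Delta}\int_0^{2\pi}\frac{\sin^2\theta\,d\theta}{\sqrt{v_F^2\cos^2\theta+v_\Delta^2\sin^2\theta}} .\tag{30}
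$$

Since $V$ has zero mean, this term adds to the direct one. It dominates the direct term at low $T$ if $t_\perp$ vanishes, or if $t_\perp$ is replaced by the nodal form factor of Ref. [7].

### C. Comparison to Experiment

Table I collects the low-temperature laws. A power law alone does not establish the presence of nodes, because of Eq. (19). The test which holds throughout the model concerns the sign: by Eq. (18), a power-law *decrease* excludes a nodeless gap of one sign.

**Table I.** Leading contributions to $j_c(T)-j_c(0)$.

| Pairing | Hopping | Contribution |
|---|---|---|
| $d$ | Uniform component (as in Ref. [3]) | $-T$ |
| $d$ | Bragg peak at $2\mathbf k_j$ | $+T$ |
| $d$ | Positive tail $r^{-\eta}$, $0<\eta<2$ | $-T^{1+\eta}$ |
| $d$ | Summable correlations (Gaussian case in Ref. [9]) | $O(T^3)$ |
| $s$ | $\sigma_a-\sigma_{\rm imp}\propto T^p$ | $+T^p$ |

We have not fitted any data, and we do not claim that line defects cause the behavior seen in YBCO. In-plane impurities also give $T^2$, but they do so in the in-plane response as well [18]. Equation (30) instead predicts a $c$-axis coefficient proportional to the defect density, while the leading in-plane law stays linear.

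Two limitations should be kept in mind. Equation (13) assumes a constant density of states and a temperature-independent boson spectrum, and it needs data at temperatures high enough to locate $\sigma_\infty$. A pseudogap lies outside these assumptions. In addition, the low-temperature laws assume clean layers and take the limit of weak hopping first. At finite hopping, we expect higher orders to modify them below a temperature which vanishes with the hopping strength.

## V. Conclusions

We have extended the incoherent hopping theory of the intrinsic Josephson effect to arbitrary disorder correlations and boson spectra. For isotropic $s$-wave pairing, the gap and the dc conductivity determine the assisted critical current through a stable transform. For $d$-wave pairing, they determine only an interval, whose end points we have found exactly for rotationally invariant scattering.

The low-temperature $d$-wave exponent measures the range of the hopping correlations. A linear law requires a Bragg peak, and summable correlations give at most $T^3$. Power-law tails produce every exponent in between, with the amplitude of Eq. (21). Measurements of $\lambda_c(T)$ in crystals with a controlled density of extended inter-layer defects would test this prediction.
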